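\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon
\let \o=\omega
\let \f=\varphi
\let \O=\Omega
\newcommand{\Rn}{{\mathbb R}^n}

\begin{document}
\title[A short proof of the $SC_p$ characterization]
{A short proof of the $SC_p$ characterization of the weak type Coifman-Fefferman and Fefferman-Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Lerner's theorem that the weighted weak type Coifman-Fefferman and
Fefferman-Stein inequalities are equivalent to the $SC_p$ condition. The proof works for all $p>0$, and
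for the necessity it requires only one Riesz transform, without maximal truncation.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the weak type Coifman-Fefferman inequality
\begin{equation}\label{CFW}
\|Tf\|_{L^{p,\infty}(w)}\le C\|Mf\|_{L^p(w)}
\end{equation}
together with the weak type Fefferman-Stein inequality
\begin{equation}\label{FSW}
\|f\|_{L^{p,\infty}(w)}\le C\|f^{\#}\|_{L^p(w)}.
\end{equation}
As usual, $T$ stands for a Calder\'on-Zygmund operator, $Mf$ for the Hardy-Littlewood maximal function,
and $f^{\#}$ for the sharp function.

For $w\in A_{\infty}$, the strong type versions of (\ref{CFW}) and (\ref{FSW}) go back to \cite{CF} and \cite{FS}.
Muckenhoupt \cite{M} found a weaker condition, $C_p$, which is necessary in the case of the Hilbert transform,
and conjectured its sufficiency. For $p>1$, Sawyer \cite{S} and Yabuta \cite{Y} proved, for the first and the second
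inequality respectively, that $C_p$ is necessary and $C_{p+\e}$ is sufficient.

In \cite{L}, Lerner characterized the weak type inequalities by the following condition.
Its restriction to families of one cube is $C_p$.

\begin{definition}\label{scp}
For $p>0$, the class $SC_p$ consists of the weights $w$ such that, for some $r>1$ and $C>0$,
$$\sum_j\left(\frac{1}{|Q_j|}\int_{Q_j}w^r\right)^{1/r}|Q_j|\le C\int_{\Rn}(M\chi_{\cup_jQ_j})^pw$$
whenever the cubes $Q_j$ are pairwise disjoint.
\end{definition}

The sufficiency of $SC_p$ is derived in \cite{L} from a weak type bound for sparse operators, combined with
sparse domination and with the local mean oscillation decomposition. The necessity for singular integrals
rests on Stein's $L\log L$ theorem, the Riesz transform characterization of $H^1$, a Whitney covering,
the grand maximal truncated operator and duality. It requires $p>1$ and the maximal truncations of all $n$ Riesz transforms.

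Recently Lerner and Ombrosi \cite{LO} proved Muckenhoupt's conjecture and deduced that $SC_p=C_p$ for $p>1$.
Along with \cite{S,Y}, this provides a second route to the weak type characterization when $p>1$.
Their theorem is much deeper, and its proof uses stopping trees, entropy estimates and an absorption argument
over several dyadic grids, in addition to sparse domination.

We prove the two theorems below without any of these tools. What we use is the Calder\'on-Zygmund decomposition,
the weak type $(1,1)$ of $M$ and $T$, and the fourth moment of a sum with random signs.
Denote by $R_j$ the Riesz transforms and by
$$T^{\star}f(x)=\sup_{\e>0}|T(f\chi_{\{y:|y-x|>\e\}})(x)|$$
the maximal truncation of $T$.

\begin{theorem}\label{sing}
Let $p>0$. If $w\in SC_p$ and $T$ is a Calder\'on-Zygmund operator with Dini-continuous kernel, then
$$\|Tf\|_{L^{p,\infty}(w)}+\|T^{\star}f\|_{L^{p,\infty}(w)}\le C\|Mf\|_{L^p(w)}$$
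for all compactly supported $f\in L^1(\Rn)$.
In the other direction, if for a single index $j$ one of the operators $R_j$, $R_j^{\star}$ satisfies (\ref{CFW})
for all bounded compactly supported $f$, then $w\in SC_p$.
\end{theorem}

This contains \cite[Theorem 1.2]{L}. The converse part is more general than in \cite{L}, and it answers
\cite[Question 6.6]{L}, on the untruncated Hilbert transform, for every $p>0$.
For $p>1$ the answer also follows from \cite{S} and \cite{LO}.

Let $S_0$ be the class of measurable $f$ with $|\{|f|>\la\}|<\infty$ for all $\la>0$.
The next statement is \cite[Theorem 1.3]{L}.

\begin{theorem}\label{sharp}
For every $p>0$, the condition $w\in SC_p$ is necessary and sufficient for (\ref{FSW}) to hold
for all locally integrable $f\in S_0$.
\end{theorem}

Both sufficiency statements come from one result on functions with controlled oscillation.

\begin{theorem}\label{osc}
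Let $p>0$ and $w\in SC_p$, and let ${\mathscr D}$ be a dyadic lattice. Let $G=Mf$ or $G=f^{\#}$, where $f\in L^1_{loc}(\Rn)$.
Suppose that $F\in S_0$ and that for each $Q\in{\mathscr D}$ there is a number $c_Q$ with
\begin{equation}\label{hyp}
|\{x\in Q:|F(x)-c_Q|>t\}|\le \frac{|Q|}{t}\inf_QG\quad(t>0).
\end{equation}
Then, with $C$ depending only on $n,p$ and $w$,
\begin{equation}\label{concl}
\sup_{\la>0}\la^p\int_{\Rn}(M\chi_{\{|F|>\la\}})^pw\le C\int_{\Rn}G^pw.
\end{equation}
\end{theorem}

The left-hand side of (\ref{concl}) dominates $\|F\|_{L^{p,\infty}(w)}^p$, and it is the easier quantity to estimate.
Indeed, if sets are measured by $\int(M\chi_E)^pw$ instead of $w(E)$, then the classical good-$\la$ argument of \cite{CF,FS}
goes through under the $SC_p$ condition. The stronger conclusion also lets us pass from $T$ to $T^{\star}$ in a few lines.
The remaining main result of \cite{L}, Theorem 1.4 there, is another special case.

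\begin{cor}\label{sparse}
If $p>0$, $w\in SC_p$ and ${\mathcal S}\subset{\mathscr D}$ is $\eta$-sparse, then the operator
$A_{\mathcal S}f=\sum_{Q\in{\mathcal S}}|f|_Q\chi_Q$ satisfies (\ref{CFW}).
\end{cor}

For the necessity in Theorem \ref{sing}, we test $R_j$ on characteristic functions of disjoint sets, taken with random signs.
The signs remove the interaction between different cubes, which was the reason for using maximal truncations in \cite{L}.
Randomization is of course a classical device. Over sparse families, it was used by Hyt\"onen \cite{H}
to obtain lower bounds for commutators.

Section 2 collects the notation and three simple lemmas. Two reformulations of $SC_p$ are given in Section 3,
and Theorem \ref{osc} is proved in Section 4. The other results are deduced in Section 5, and Section 6 contains two remarks.

\section{Preliminaries}
A weight is a non-negative locally integrable function. Cubes are half-open, with sides parallel to the axes.
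We write $f_Q=\frac1{|Q|}\int_Qf$,
$$Mf(x)=\sup_{Q\ni x}|f|_Q\quad\text{and}\quad f^{\#}(x)=\sup_{Q\ni x}|f-f_Q|_Q.$$
Note that $|f-f_Q|_Q\le 2|f-c|_Q$ for every constant $c$. Note also that if two cubes $P$ and $Q$ intersect, then $P\subset 3Q$ or $Q\subset 3P$.

\subsection{Dyadic cubes}
A dyadic lattice \cite{LN} is a family ${\mathscr D}$ of cubes which contains the dyadic children of its members, in which any two cubes have a
common ancestor, and such that each compact set lies in one of its cubes. A family ${\mathcal S}\subset{\mathscr D}$ is $\eta$-sparse if the cubes
of ${\mathcal S}$ strictly contained in any $Q\in{\mathcal S}$ cover at most $(1-\eta)|Q|$ of its measure.

Let $L>1$, and let $E$ be a subset of a cube $Q_0$ with $|E|\le |Q_0|/L$. The \emph{Calder\'on-Zygmund cubes of $E$ at height $1/L$}
are the maximal dyadic subcubes $Q_j$ of $Q_0$ with $|E\cap Q_j|>|Q_j|/L$. They are pairwise disjoint, they cover $E$ up to a null set, and
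\begin{equation}\label{cz}
\frac1L<\frac{|E\cap Q_j|}{|Q_j|}\le\frac{2^n}{L}.
\end{equation}

\subsection{Maximal functions}
Fix $p>0$ and a weight $w$. For locally integrable $g$, set
$$\rho(g)=\int_{\Rn}\min(1,Mg)^pw\in[0,\infty].$$
Thus $\rho(\chi_E)=\int(M\chi_E)^pw\ge w(E)$. The functional $\rho$ is monotone in $|g|$ and obeys the monotone convergence theorem. Also,
$$\rho(g+h)\le 2^p(\rho(g)+\rho(h))\quad\text{and}\quad\rho(ag)\le a^p\rho(g)\quad(a\ge1).$$

For $G=Mf$, the following lemma and its proof are as in \cite[Lemma~3.1]{L}.

\begin{lemma}\label{level}
Let $G=Mf$ or $G=f^{\#}$. There is $c_n\ge1$ such that for all cubes $Q$ and all $t>0$,
$$|Q\cap\{G>t\}|\le c_n\frac{|Q|}{t}\inf_QG.$$
In particular, $M\chi_{\{G>t\}}\le c_nG/t$.
\end{lemma}

\begin{proof}
Let $x\in Q$. Put $h=f\chi_{3Q}$ in the first case and $h=(f-f_{3Q})\chi_{3Q}$ in the second, so that $\|h\|_{L^1}\le 3^n|Q|G(x)$.
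A cube $P$ meeting $Q$ satisfies $P\subset 3Q$ or $x\in 3P$. Hence $G\le 2\max(Mh,3^nG(x))$ on $Q$.
If $t\ge 2\cdot3^nG(x)$, then $Q\cap\{G>t\}\subset\{Mh>t/2\}$, and this set has measure at most $c_n|Q|G(x)/t$ by the weak type $(1,1)$ of $M$.
For smaller $t$ the same bound is trivial. It remains to take the infimum over $x\in Q$.
\end{proof}

\begin{lemma}\label{comp}
Let the cubes $Q_j$ be pairwise disjoint. If $g=0$ a.e. outside $\cup_jQ_j$ and $|g|_{Q_j}\le 1\le |h|_{Q_j}$ for all $j$, then
$\rho(g)\le 3^{np}\rho(h)$.
\end{lemma}

\begin{proof}
It suffices to check that $\min(1,Mg(x))\le 3^nMh(x)$. If $x\in 3Q_j$ for some $j$, then $3^nMh(x)\ge1$.
Otherwise, given a cube $Q\ni x$, every $Q_j$ meeting $Q$ lies in $3Q$, and so
$$\int_Q|g|\le\sum_{Q_j\subset 3Q}|Q_j|\le\int_{3Q}|h|\le 3^n|Q|Mh(x).\qedhere$$
\end{proof}

In particular, the Calder\'on-Zygmund cubes of $E$ at height $1/L$ satisfy
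\begin{equation}\label{union}
\rho(\chi_{\cup_jQ_j})\le 3^{np}\rho(L\chi_E).
\end{equation}

\subsection{Calder\'on-Zygmund operators}
As in \cite{L}, a Calder\'on-Zygmund operator with Dini-continuous kernel is a linear operator $T$ of weak type $(1,1)$ with the following
properties. For compactly supported $f\in L^1$ and $x\notin\operatorname{supp}f$, we have $Tf(x)=\int K(x,y)f(y)dy$, and
$$|K(z,y)-K(x,y)|\le\o\left(\frac{|z-x|}{|z-y|}\right)\frac1{|z-y|^n}\quad\text{if }|z-x|<\frac{|z-y|}2,$$
where $\o$ is non-decreasing and $\int_0^1\o(t)\frac{dt}t<\infty$. The next estimate is classical (cf. \cite{JT}).

\begin{lemma}\label{local}
Let $f\in L^1$ be compactly supported. For a cube $Q$ with center $z$, set $\e=2\operatorname{diam}Q$ and
$c_Q=T(f\chi_{\{y:|y-z|>\e\}})(z)$. Then
$$|\{x\in Q:|Tf(x)-c_Q|>t\}|\le C_T\frac{|Q|}t\inf_QMf\quad(t>0).$$
\end{lemma}

\begin{proof}
Let $\mu=\inf_QMf$, $f_2=f\chi_{\{y:|y-z|>\e\}}$ and $f_1=f-f_2$. Then $\|f_1\|_{L^1}\le C|Q|\mu$, and for $x\in Q$,
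$$|Tf_2(x)-c_Q|\le\sum_{k=0}^{\infty}\frac{\o(2^{-k-2})}{(2^k\e)^n}\int_{|y-z|\le 2^{k+1}\e}|f(y)|dy\le C_1\mu.$$
If $t\ge 2C_1\mu$, the set in question lies in $\{|Tf_1|>t/2\}$, and we apply the weak type $(1,1)$ of $T$. For smaller $t$ the estimate is trivial.
\end{proof}

\subsection{Random signs}
Let $X=\sum_{i=1}^N\sigma_ia_i$, where the $a_i$ are real and the $\sigma_i=\pm1$ are independent and symmetric. The Paley-Zygmund inequality gives
\begin{equation}\label{pz}
{\mathbb P}\Big(X^2\ge\frac14\sum_ia_i^2\Big)\ge\frac3{16}.
\end{equation}
Indeed, ${\mathbb E}X^2=\sum_ia_i^2$ and ${\mathbb E}X^4\le3({\mathbb E}X^2)^2$. So if $B$ is the event in (\ref{pz}), then
$\frac34{\mathbb E}X^2\le{\mathbb E}(X^2\chi_B)\le(3{\mathbb P}(B))^{1/2}{\mathbb E}X^2$ by the Cauchy-Schwarz inequality.

\section{Characterizations of the $SC_p$ condition}
Conditions (ii) and (iii) below are variants of conditions (iii) and (iv) in \cite[Theorem 3.3]{L}, and the passage between them follows the same idea.
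Allowing arbitrary functions in (iii) makes the return to $SC_p$ direct, since we can take $g$ to be the normalized weight itself.

\begin{theorem}\label{eqv}
For $p>0$ and a weight $w$, the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $w\in SC_p$.
\item For each $\e>0$ there is $L\ge2$ such that $w(E)\le\e\rho(L\chi_E)$ for all bounded measurable sets $E$.
\item For each $\e>0$ there is $L\ge2$ such that $\rho(g)\le\e\rho(Lg)$ for all $g\in L^1_{loc}(\Rn)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(\rm{i})\Rightarrow(\rm{ii})$. Let $Q_j$ be the Calder\'on-Zygmund cubes of $E$ at height $1/L$, taken in a large cube containing $E$.
By H\"older's inequality, (\ref{cz}), the $SC_p$ condition and (\ref{union}),
$$w(E)=\sum_jw(E\cap Q_j)\le\Big(\frac{2^n}L\Big)^{1/r'}\sum_j(w^r)_{Q_j}^{1/r}|Q_j|\le CL^{-1/r'}\rho(L\chi_E).$$

$(\rm{ii})\Rightarrow(\rm{iii})$. By monotone convergence, (ii) extends to unbounded sets.
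Let $0<\e<1$, take $L$ from (ii), and put $s=\e^{1/p}$ and $E=\{Mg>s\}$.
Outside $E$ we have $Mg=s\min(1,Mg/s)$. Therefore, by (ii) and Lemma \ref{level},
$$\rho(g)\le w(E)+s^p\rho(g/s)\le\e\rho(L\chi_E)+\e\rho(g/s)\le2\e\rho(c_nLg/s).$$

$(\rm{iii})\Rightarrow(\rm{i})$. We may assume that the family $\{Q_j\}$ is finite and that all $w_{Q_j}$ are positive. Set
$$\O=\cup_jQ_j\quad\text{and}\quad g=\sum_j\frac{w}{w_{Q_j}}\chi_{Q_j}.$$
Take $L$ from (iii) with $\e=1/2$. Using that $g\le Mg$ a.e., then (iii) $k$ times, and then Lemma \ref{comp}, we obtain
$$w(\{g>L^k\})\le\rho(L^{-k}g)\le2^{-k}\rho(g)\le2^{-k}3^{np}\rho(\chi_{\O})\quad(k\ge0).$$
Define $r>1$ by $L^{r-1}=3/2$. Then
$$\int_{\O}g^{r-1}w\le w(\O)+\sum_{k=0}^{\infty}(3/2)^{k+1}w(\{g>L^k\})\le C\rho(\chi_{\O}).$$
This is the $SC_p$ condition, because $w_{Q_j}\le(w^r)_{Q_j}^{1/r}$ implies
$$\int_{Q_j}g^{r-1}w=\frac{(w^r)_{Q_j}}{(w_{Q_j})^{r-1}}|Q_j|\ge(w^r)_{Q_j}^{1/r}|Q_j|.\qedhere$$
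\end{proof}

\section{Proof of Theorem \ref{osc}}
We prove a good-$\la$ inequality for $\rho$ inside a large cube. Only levels above $1$ are used, so that one cube serves for all of them.

\begin{proof}[Proof of Theorem \ref{osc}]
Let $I=\int G^pw$, which we assume to be finite. After multiplying $F$ and $f$ by the same constant, it is enough to show that
\begin{equation}\label{goal}
\rho(\chi_{\{|F|>2\}})\le CI.
\end{equation}
By Lemma \ref{level},
\begin{equation}\label{cheb}
\rho(\chi_{\{G>t\}})\le(c_n/t)^pI\quad(t>0).
\end{equation}
If $G\equiv0$, then $F$ is a.e. constant by (\ref{hyp}), and hence $F=0$ a.e. Otherwise $G$ has a positive lower bound on each cube $Q$,
and (\ref{cheb}) shows that $\rho(\chi_Q)<\infty$.

Take $L\ge 2$ from Theorem \ref{eqv}(iii) with $\e=\frac12(8\cdot6^n)^{-p}$. Let $Q_0\in{\mathscr D}$ be so large that $|\{|F|>1\}|\le|Q_0|/L$.
For $s>0$, set
$$E_s=\{x\in Q_0:|F(x)|>1+s\}.$$
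Fix $s$, and let $Q_j\subset Q_0$ be the Calder\'on-Zygmund cubes, at height $1/L$, of the set
$$H=E_{2s}\cap\{G\le s/(2L)\}.$$

Each $Q_j$ meets $H$, so $\inf_{Q_j}G\le s/(2L)$. By (\ref{hyp}), the set
$$V_j=\{x\in Q_j:|F(x)-c_{Q_j}|\le s/2\}$$
satisfies $|Q_j\setminus V_j|\le|Q_j|/L$. Since $|H\cap Q_j|>|Q_j|/L$, the set $V_j$ contains a point of $H$.
At this point $|F|>1+2s$, and any two values of $F$ on $V_j$ differ by at most $s$. Hence $V_j\subset E_s$, and $|E_s\cap Q_j|\ge|Q_j|/2$.

Thus Lemma \ref{comp} applies to $g=2^{-n}L\chi_H$ and $h=2\chi_{E_s}$. Together with the choice of $L$, it gives
$$\rho(\chi_H)\le\e\rho(L\chi_H)\le\e(2\cdot6^n)^p\rho(\chi_{E_s}).$$
As $E_{2s}\subset H\cup\{G>s/(2L)\}$, this and (\ref{cheb}) yield
$$\rho(\chi_{E_{2s}})\le\e(4\cdot6^n)^p\rho(\chi_{E_s})+(4c_nL/s)^pI.$$
In terms of $\f(s)=s^p\rho(\chi_{E_s})$, we have shown that
$$\f(2s)\le\frac12\f(s)+(8c_nL)^pI.$$
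Since $\sup_{0<s\le1}\f(s)\le\rho(\chi_{Q_0})<\infty$, this supremum is at most $2(8c_nL)^pI$. In particular, the same bound holds for
$\f(1)=\rho(\chi_{Q_0\cap\{|F|>2\}})$. Letting $Q_0$ increase to $\Rn$, we obtain (\ref{goal}).
\end{proof}

\section{Proof of Theorems \ref{sing} and \ref{sharp}}
In both necessity proofs we verify condition (ii) of Theorem \ref{eqv}. Throughout, $E$ is a bounded set of positive measure,
and the constants do not depend on $E$.

\begin{proof}[Proof of Theorem \ref{sing}]
Let $w\in SC_p$. Since $Tf\in L^{1,\infty}\subset S_0$, Lemma \ref{local} allows us to apply Theorem \ref{osc} with $F=Tf$ and $G=M(C_Tf)$. We get
\begin{equation}\label{tf}
\la^p\int_{\Rn}(M\chi_{\{|Tf|>\la\}})^pw\le C\int_{\Rn}(Mf)^pw\quad(\la>0),
\end{equation}
which contains the estimate for $T$.

For $T^{\star}$ we use Cotlar's argument. Suppose that $T^{\star}f(z)>2\la$ and $2C_TMf(z)\le\la$. Then $|c_Q|>2\la$ for some cube $Q$ centered at $z$,
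with $c_Q$ as in Lemma \ref{local}. By that lemma, $|Tf-c_Q|\le\la$ on at least half of $Q$. Therefore,
$$\{T^{\star}f>2\la\}\subset\{2C_TMf>\la\}\cup\{M\chi_{\{|Tf|>\la\}}\ge1/2\},$$
and the estimate for $T^{\star}$ follows from (\ref{tf}) and Chebyshev's inequality.

We now prove the converse. Since $|R_jf|\le R_j^{\star}f$ a.e., we may assume that $R_j$ satisfies (\ref{CFW}).
Recall that the kernel of $R_j$ is a constant multiple of $(x_j-y_j)/|x-y|^{n+1}$.

Let $a=2^{n+3}$ and $m\in{\mathbb N}$, and fix a cube $Q_0\supset E$ with $|E|\le a^{-m}|Q_0|$. For $1\le k\le m$, let ${\mathcal F}_k$ be the family of
Calder\'on-Zygmund cubes of $E$ at height $a^{-k}$, and let $\O_k$ be their union. Put $\O_0=\emptyset$.
Each cube of ${\mathcal F}_{k-1}$ lies in a cube of ${\mathcal F}_k$, so by (\ref{cz}),
\begin{equation}\label{eighth}
|Q\cap\O_{k-1}|\le a^{k-1}|Q\cap E|\le|Q|/8\quad(Q\in{\mathcal F}_k).
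\end{equation}

Cut each $Q\in{\mathcal F}_k$ into four equal slabs by hyperplanes orthogonal to the $x_j$-axis, and remove $\O_{k-1}$ from the two outer slabs.
By (\ref{eighth}), each of the two resulting sets has measure at least $|Q|/8$. If $x\in Q$, then for one of these sets, say $A$,
the difference $x_j-y_j$ keeps its sign and is at least $\frac14|Q|^{1/n}$ in absolute value as $y$ runs over $A$. Hence
$$|R_j\chi_A(x)|\ge\beta,$$
where $\beta>0$ depends only on $n$.

Let $A_1,A_2,\dots$ be all the sets obtained in this way, for all $k$ and $Q$. They are pairwise disjoint subsets of $\O_m$, because those coming from
${\mathcal F}_k$ lie in $\O_k\setminus\O_{k-1}$. Almost every $x\in E$ belongs to a cube of each of the $m$ families ${\mathcal F}_k$. Therefore the sets
$$U_N=\Big\{x\in E:\sum_{i\le N}|R_j\chi_{A_i}(x)|^2\ge\beta^2m\Big\}$$
increase to $E$, up to a null set.

Set $f_{\sigma}=\sum_{i\le N}\sigma_i\chi_{A_i}$ with random signs $\sigma_i$. Then $|f_{\sigma}|\le\chi_{\O_m}$. By (\ref{pz}), for $x\in U_N$ we have
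$|R_jf_{\sigma}(x)|\ge\beta\sqrt m/2$ with probability at least $3/16$. Integrating against $w$ and applying (\ref{CFW}) to each $f_{\sigma}$, we obtain
$$\frac3{16}w(U_N)\le{\mathbb E}\,w\big(\{|R_jf_{\sigma}|\ge\beta\sqrt m/2\}\big)\le Cm^{-p/2}\rho(\chi_{\O_m}).$$
Letting $N\to\infty$ and using (\ref{union}), we arrive at
$$w(E)\le Cm^{-p/2}\rho(a^m\chi_E),$$
with $C$ independent of $m$. This is condition (ii) of Theorem \ref{eqv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Chebyshev's inequality, (\ref{hyp}) holds with $F=f$, $G=f^{\#}$ and $c_Q=f_Q$. So the sufficiency follows from Theorem \ref{osc}.

For the necessity we use the same test function as in \cite{L}. Let $L\ge2$, $u=M(L\chi_E)$ and $f=\log^+u$.
Then $f$ is bounded, has compact support, and equals $\log L$ a.e. on $E$.
Given a cube $Q$, put $\mu=\inf_Qu$ and $s=\max(1,\mu)$. On $Q$ we have $f-\log s=\log^+(u/s)$, and so, by Lemma \ref{level},
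$$|f-\log s|_Q=\int_s^{\infty}\frac{|Q\cap\{u>t\}|}{|Q|}\frac{dt}t\le c_n\frac{\mu}s=c_n\min(1,\mu).$$
Hence $f^{\#}\le2c_n\min(1,u)$. Now (\ref{FSW}) gives
$$w(E)\le C(\log L)^{-p}\rho(L\chi_E),$$
which is again condition (ii) of Theorem \ref{eqv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sparse}]
By monotone convergence, we may take ${\mathcal S}$ finite, so that $A_{\mathcal S}f\in S_0$.
We recall why $A_{\mathcal S}$ is of weak type $(1,1)$ with a constant $C_{n,\eta}$. The cubes $P\in{\mathcal S}$ have pairwise disjoint subsets
of measure at least $\eta|P|$, whence $\int(A_{\mathcal S}h)|g|\le\eta^{-1}\int Mh\,Mg$, and $A_{\mathcal S}$ is bounded on $L^2$.
Outside the stopping cubes of the Calder\'on-Zygmund decomposition of $|h|$ in ${\mathscr D}$, the value of $A_{\mathcal S}h$ does not change
when $|h|$ is replaced by its good part. The weak type follows in the usual way.

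For $Q\in{\mathscr D}$, let $c_Q=\sum_{P\in{\mathcal S},\,P\supsetneq Q}|f|_P$. Then
$$0\le A_{\mathcal S}f-c_Q\le A_{\mathcal S}(f\chi_Q)\quad\text{on }Q.$$
Thus (\ref{hyp}) holds with $F=A_{\mathcal S}f$ and $G=M(C_{n,\eta}f)$, and Theorem \ref{osc} applies.
\end{proof}

\section{Concluding remarks}
\begin{remark}
It was observed in \cite{L} that $SC_p$ is also necessary for the weak type bound for sparse operators. This can be read off from Section 5.
If $Q_0\in{\mathscr D}$, then the family ${\mathcal S}=\cup_{k=1}^m{\mathcal F}_k$ is $\frac78$-sparse by (\ref{eighth}), and
$A_{\mathcal S}\chi_{\O_m}=m$ a.e. on $E$. So if (\ref{CFW}) holds uniformly for such operators, then $w(E)\le Cm^{-p}\rho(a^m\chi_E)$, and $w\in SC_p$.
\end{remark}

\begin{remark}
Our argument gives neither the strong type inequalities nor the equality $SC_p=C_p$ of \cite{LO}.
The bound (\ref{cheb}) controls the supremum of $t^p\rho(\chi_{\{G>t\}})$ over $t$, whereas a strong type good-$\la$ argument would need its
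integral against $dt/t$. On the other hand, the results of \cite{LO} concern $p>1$, while the proofs above make no distinction between
$p>1$ and $0<p\le1$.
\end{remark}

\end{document}
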